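\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}
\title[Inverse scattering from one incoming state]{Inverse scattering problems for the Hartree equation with a short-range interaction potential and a single incoming state}
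\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 81U40, 35P25, 35R30}
\keywords{Hartree equation; inverse scattering; single measurement; stability}

\begin{abstract}
We study the inverse scattering problem for the Hartree equation on $\R^n$, $n\ge2$. The unknown interaction potential $V$ is any measure satisfying a short-range condition, which includes $L^r$ for $1\le r<n$ and $|x|^{-\gamma}$ for $1<\gamma<n$. We prove that one value $S(\phi)$ of the scattering operator determines $V$, and we give reconstruction formulas. The state $\phi$ is any element of a dense $G_\delta$ subset of the Schwartz class. This subset is independent of $V$, and $\phi$ need not be small provided that it scatters. For $n\ge3$ we also prove that $V$ depends on the scattering operator in a Lipschitz manner. As a consequence we find the optimal modulus of stability for $\partial_\xi^\alpha\widehat V(0)$ when $V$ decays exponentially on $\R^3$.
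\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the Hartree equation
\begin{equation}\label{eq:H}
i\partial_tu+\Delta u=(V*|u|^2)u,\qquad (t,x)\in\R\times\R^n,\quad n\ge2.
\end{equation}
The function $u$ is complex-valued, and $V$ describes the interaction between two particles. We ask how much scattering data is needed to identify $V$, and how stable the identification is.

We begin with the direct problem. For a complex Radon measure $V$ on $\R^n$ we put
\[
\mu_V(R)=R^{-n}\sup_{x\in\R^n}|V|(\{y;\ |y-x|\le R\}),\qquad
\|V\|_\V=\int_1^\infty\mu_V(R)\,dR .
\]
We call $V$ \emph{short-range}, and write $V\in\V$, if $\|V\|_\V<\infty$. Let $\Sc$ be the Schwartz class and $U(t)=e^{it\Delta}$. Let $\Sigma^m$ be the completion of $\Sc$ in the norm
\[
|f|_m=\sum_{|\alpha|+|\beta|\le m}\|x^\alpha\partial^\beta f\|_2 .
\]
Throughout, $\kappa=n+2$ and $k=2\kappa$. We set
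\[
N(a,b,c)=(V*(a\bar b))c,\qquad
N_t(f_1,f_2,f_3)=U(-t)N(U(t)f_1,U(t)f_2,U(t)f_3).
\]
We denote by $\D_V$ the set of all $\phi\in\Sc$ for which the equation
\begin{equation}\label{eq:int}
f(t)=\phi-i\int_{-\infty}^tN_s(f(s),f(s),f(s))\,ds
\end{equation}
has a bounded continuous solution $f_\phi:\R\to\Sigma^k$. Then $u_\phi(t)=U(t)f_\phi(t)$ is the solution to \eqref{eq:H} with incoming state $\phi$. The following theorem is of a standard type, and we prove it in Section \ref{sec:pre}.

\begin{theorem}\label{thm:direct}
Let $V\in\V$. For $\phi\in\D_V$ the solution $f_\phi$ is unique, and the limit $S_V(\phi)=\lim_{t\to+\infty}f_\phi(t)$ exists in $\Sigma^k$. Moreover:
\begin{enumerate}[(1)]
\item $\D_V$ contains every $\phi\in\Sc$ with $\|V\|_\V|\phi|_k^2\le c$, where $c=c(n)>0$. For $\phi\in\Sc$,
\[
T_V(\phi):=\int_\R N_t(\phi,\phi,\phi)\,dt=\lim_{\vep\to0}i\vep^{-3}\bigl(S_V(\vep\phi)-\vep\phi\bigr)\quad\text{in }\Sigma^k.
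\]
\item $\D_V$ is open in $\Sc$ for the norm $|\cdot|_k$, and $\phi\mapsto f_\phi$ is continuous from this norm to $L^\infty(\R;\Sigma^k)$. If $\|V\|_\V$, $\sup_t|f_\phi|_k$ and $\sup_t|f_\chi|_k$ are at most $K$, then $\sup_t|f_\phi-f_\chi|_k\le C(K)|\phi-\chi|_k$.
\item For $m\ge k$ we have $f_\phi\in C(\R;\Sigma^m)$, and $\sup_t|f_\phi|_m$ is bounded in terms of $n$, $m$ and upper bounds for $\|V\|_\V$, $\sup_t|f_\phi|_k$ and $|\phi|_m$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:class}
The class $\V$ contains all finite measures, among them the Dirac mass $\delta_0$, which gives the cubic Schr\"odinger equation. It contains $L^r$ for $1\le r<n$. If $V$ is a locally integrable function and $|V|$ is radial and non-increasing, then $V\in\V$ if and only if $\int_1^\infty|V(r)|\,dr<\infty$. Thus $|x|^{-\gamma}\in\V$ exactly when $1<\gamma<n$. For $\gamma\le1$ the usual scattering operator does not exist \cite{HT}.

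For small multiples of a Schwartz function, Proposition \ref{prop:disp} shows that $u_\phi$ lies in the Strichartz spaces used in \cite{Strauss81,Sasaki,CKMV1,CKMV2}. Hence $S_V$ agrees there with the scattering operators of those papers.
\end{rem}

Let us describe what is known about the inverse problem. The small amplitude limit $T_V$ has been the basic tool since Strauss \cite{Strauss74}. Sasaki--Watanabe \cite{SW} recovered $\widehat V(0)$ from it. Sasaki \cite{Sasaki} treated real potentials on $\R^3$ with $e^{A|x|}V\in L^1$. He reconstructed every $\partial_\xi^\alpha\widehat V(0)$, and hence $V$ by analytic continuation. He also proved
\begin{equation}\label{eq:Sasaki}
|\partial_\xi^\alpha\widehat V_1(0)-\partial_\xi^\alpha\widehat V_2(0)|\le C\bigl(\|S_1-S_2\|^{\frac1{|\alpha|+2}}+\|S_1-S_2\|\bigr),
\end{equation}
where
\[
\|S_1-S_2\|=\sup_{\phi\ne0}\frac{\|S_1(\phi)-S_2(\phi)\|_{H^1}}{\|\phi\|_{H^1}^3},
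\]
and $\phi$ runs over a small ball of $H^1$ on which both operators are defined. For systems of Hartree--Fock type, see Watanabe \cite{Watanabe}.

The closest result to ours is due to Campos--Killip--Murphy--Vi\c{s}an. They proved that, for $n\ge3$, the scattering operator on a small ball determines any real $V$ with
\begin{equation}\label{eq:CKMV}
|V(x)|\le C(|x|^{-2}+|x|^{-c}),\qquad 2\le c<n.
\end{equation}
The radial case is in \cite{CKMV1}, where Gaussian averages of $|\nabla|^{-1}V$ are recovered. The general case is in \cite{CKMV2}, where the X-ray transform of $V$ is recovered. For local nonlinearities $a(x)|u|^pu$, Chen--Murphy \cite{CM} obtained stability estimates. In the cubic case, Sun \cite{Sun} determined $a$ from the scattering operator on a ball around a state which need not be small.

These results use infinitely many incoming states. We show that one state is enough, for every $V\in\V$ and every $n\ge2$. We also improve \eqref{eq:Sasaki} to its optimal form.

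\subsection{Notation}
We write $\bra x=(1+|x|^2)^{1/2}$ and $\bra{f,h}=\int f\bar h\,dx$. The Fourier transform $\F f=\widehat f$ is unitary on $L^2$. We fix a radial $g\in\Sc$ such that $\|g\|_2=1$ and $\widehat g$ is supported in $\{1\le|\xi|\le2\}$, and we put
\[
c_g=\int_0^\infty r^{n-2}|\widehat g(r,0,\dots,0)|^2dr .
\]
All constants may depend on $n$ and $g$. For $\lambda\ge1$ and $z=(t_0,x_0)\in\R^{1+n}$ we define the \emph{probe}
\[
\psi_{\lambda,z}=U(-t_0)\bigl[\lambda^{n/2}g(\lambda(\cdot-x_0))\bigr].
\]
Its free evolution focuses at the point $z$. We further set
\[
V^\sharp=V+V(\{0\})\delta_0,\qquad \I h(x)=\int_{\R^n}\frac{h(y)}{|x-y|^{n-1}}\,dy .
\]
If $V$ is a function, then $V^\sharp=V$. In general $V=V^\sharp-\frac12V^\sharp(\{0\})\delta_0$.

Let $P_\lambda=\F^{-1}\vartheta(\xi/\lambda)\F$ be a Littlewood--Paley projection, with $\vartheta$ smooth and supported in $\{1/2\le|\xi|\le2\}$. For $\sigma\in\{0,1\}$ we put
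\[
d_\sigma(V_1,V_2)=\sup_{\phi\in\Sc\setminus\{0\}}\frac{\|T_{V_1}(\phi)-T_{V_2}(\phi)\|_{H^\sigma}}{\|\phi\|_{H^\sigma}^3}\in[0,\infty].
\]
In the setting of \cite{Sasaki}, Theorem \ref{thm:direct}(1) gives $d_1(V_1,V_2)\le\|S_1-S_2\|$.

\subsection{Main Results}
Our first result concerns a single incoming state.

\begin{theorem}\label{thm:one}
Let $n\ge2$. There exists a dense $G_\delta$ subset $\G$ of $\Sc$ such that, for all $\phi\in\G$ and all $V_1,V_2\in\V$ with $\phi\in\D_{V_1}\cap\D_{V_2}$,
\[
S_{V_1}(\phi)=S_{V_2}(\phi)\quad\Longrightarrow\quad V_1=V_2 .
\]
More precisely, for each $\phi\in\G$ and $z\in\Q^{1+n}$ there are an infinite set $J(z)\subset\N$ and numbers $\lambda_j=\lambda_j(z)\to\infty$ $(j\in J(z))$, independent of $V$, with the following properties. Let $V\in\V$ and $\phi\in\D_V$, and put $\Psi=V^\sharp*|u_\phi|^2$.
\begin{enumerate}[(1)]
\item For $z=(t_0,x_0)\in\Q^{1+n}$,
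\begin{equation}\label{eq:rec1}
(\I\Psi(t_0))(x_0)=c_g^{-1}\lim_{J(z)\ni j\to\infty}i\lambda_j^{j+1}\bra{S_V(\phi)-\phi,\psi_{\lambda_j,z}}.
\end{equation}
These values determine $\Psi$ by Proposition \ref{prop:Riesz}.
\item For every $\theta$ with $\widehat\theta\in C_c^\infty(\R^n)$, and with $\lambda_j=\lambda_j(0)$,
\begin{equation}\label{eq:rec2}
\int\theta\,dV^\sharp=\lim_{J(0)\ni j\to\infty}\lambda_j^{2j}\sum_{l=0}^{4j+1}(-1)^l\binom{4j+1}{l}\int\Psi(l\lambda_j^{-1/2},x)\theta(x)\,dx .
\end{equation}
\end{enumerate}
\end{theorem}

We next turn to stability.

\begin{theorem}\label{thm:Lip}
Let $n\ge3$ and $\sigma\in\{0,1\}$. There is a constant $C=C(n,\vartheta)$ such that for all $V_1,V_2\in\V$ and $\lambda>0$,
\begin{equation}\label{eq:Lip}
\|P_\lambda(V_1-V_2)\|_\infty\le C\lambda^2\bra\lambda^{2\sigma}d_\sigma(V_1,V_2).
\end{equation}
\end{theorem}

\begin{cor}\label{cor:Taylor}
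Let $n=3$ and $A,M>0$, and let $\alpha$ be a multi-index. Consider real potentials with $\|e^{A|x|}V_j\|_1\le M$, and put $d=\|S_1-S_2\|$. There are $C,c>0$, depending only on $A$, $M$ and $\alpha$, with the following properties.
\begin{enumerate}[(1)]
\item $|\partial_\xi^\alpha\widehat V_1(0)-\partial_\xi^\alpha\widehat V_2(0)|\le C\,d\,\{\log(2+1/d)\}^{|\alpha|+1}$.
\item For every small $\tau>0$ there are such potentials with $d\le C\tau$ and
\[
|\partial_\xi^\alpha\widehat V_1(0)-\partial_\xi^\alpha\widehat V_2(0)|\ge c\,\tau|\log\tau|^{|\alpha|+1}.
\]
\end{enumerate}
\end{cor}

Some comments on these statements are in order.

\begin{rem}
By Theorem \ref{thm:direct}(1), any $\phi\in\G$ with $M|\phi|_k^2\le c$ separates all potentials with $\|V\|_\V\le M$. Also, $V$ is determined by the restriction of $S_V$ to any non-empty open subset of $\D_V$. Since \eqref{eq:CKMV} implies $V\in\V$, this contains the uniqueness theorems of \cite{Sasaki,CKMV1,CKMV2}. Formula \eqref{eq:rec1} uses $\F S_V(\phi)$ only outside an arbitrarily large ball.
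\end{rem}

\begin{rem}
The set $\G$ cannot be replaced by $\Sc\setminus\{0\}$, or by any non-empty open set. Indeed, suppose that $\widehat\phi$ has compact support. Then $\F|U(t)\phi|^2$ is supported in a ball independent of $t$. Hence $S_V(\phi)=\phi$ for every $V\in\Sc$ such that $\widehat V$ vanishes on that ball. Such states $\phi$ are dense in $\Sc$.
\end{rem}

\begin{rem}
No a priori bound on $V_1,V_2$ enters \eqref{eq:Lip}. By H\"older's, Young's and Strichartz's inequalities,
\[
\|T_W(\phi)\|_2\le\|W\|_{n/2}\int_\R\|U(t)\phi\|_{6n/(3n-4)}^3dt\le C\|W\|_{n/2}\|\phi\|_2^3 .
\]
Taking $V_1-V_2=\lambda^2W(\lambda x)$ with a fixed $W\in\Sc$ such that $P_1W\neq0$, we see that \eqref{eq:Lip} with $\sigma=0$ is sharp at every frequency. We do not prove a stability estimate for $n=2$, or for the single state in Theorem \ref{thm:one}. Long-range potentials, which require a modified scattering operator, are not treated.
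\end{rem}

\begin{rem}
An element of $\G$ contains infinitely many weak probes of high frequency. Each probe crosses the mean field generated by the rest of the solution and measures it, which gives \eqref{eq:rec1}. Each probe also produces a short spike in the density $|u|^2$. A finite difference in time isolates the spike, which gives \eqref{eq:rec2}.

Several ingredients have precedents. Measuring a potential with fast wave packets is the method of Enss--Weder \cite{EW}, and the Riesz potential appears in the high-energy formula of Sait\=o \cite{Saito}. Boosts are used in \cite{CKMV2} to separate the direct and exchange terms of the cubic form. Packing countably many experiments into one source was done for the linear wave equation by Helin--Lassas--Oksanen \cite{HLO} and Feizmohammadi--Kian \cite{FK}. Finite differences, in a scaling parameter, are used in \cite{Sasaki}.
\end{rem}

Section \ref{sec:pre} contains the proof of Theorem \ref{thm:direct} and the analysis of the response to one probe. The main results are proved in Section \ref{sec:proof}. Three auxiliary facts are collected in Appendix \ref{sec:app}.

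\section{Preliminaries}\label{sec:pre}
Fix $V\in\V$ and put $\nu(t)=\mu_V(\bra t)$. The function $R^n\mu_V(R)$ is non-decreasing, and a covering argument gives $\mu_V(R)\le C\mu_V(R')$ for $R\ge R'$. Therefore
\begin{equation}\label{eq:nu}
\int_\R\nu(t)\,dt+\sup_{R\ge1}R\mu_V(R)\le C\|V\|_\V .
\end{equation}
Let $\widetilde V$ be the sum of $|V|$ and its reflection in the origin. We define
\[
D(a,b)=\Bigl(\iint|a(x)|^2|b(x-y)|^2dx\,d\widetilde V(y)\Bigr)^{1/2},\qquad [a]=\bigl\|\widetilde V*|a|^2\bigr\|_\infty^{1/2}.
\]
The quantity $D$ is symmetric, is a seminorm in each argument, and satisfies $D(a,b)\le[a]\|b\|_2$. The Cauchy--Schwarz inequality gives
\begin{align}
|\bra{N(a,b,c),d}|&\le\min\{D(a,c)D(b,d),\ D(a,d)D(b,c)\},\label{eq:quad}\\
\|N(a,b,c)\|_2&\le\min\{D(a,c)[b],\ [a]D(b,c)\}.\label{eq:tri}
\end{align}
In particular, $\|N(a,b,c)\|_2$ is bounded by the $L^2$ norm of any one argument times the seminorms $[\,\cdot\,]$ of the other two. Summing over cubes of side $R\ge1$, we see that
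\begin{equation}\label{eq:bump}
|a(x)|\le R^{-n/2}\bra{(x-x_0)/R}^{-(n+1)/2}\quad\Longrightarrow\quad[a]^2\le C\mu_V(R).
\end{equation}
Hence Proposition \ref{prop:disp} yields
\begin{equation}\label{eq:dec}
[U(t)f]^2\le C\nu(t)|f|_\kappa^2 .
\end{equation}

\begin{prop}\label{prop:tri}
We have
\begin{align}
|N_t(f_1,f_2,f_3)|_m&\le C_m\nu(t)|f_1|_m|f_2|_m|f_3|_m&&(m\ge k),\label{eq:alg}\\
|N_t(f,f,f)|_m&\le C_m\nu(t)|f|_{m-1}^2|f|_m&&(m>k).\label{eq:tame}
\end{align}
\end{prop}

\begin{proof}
By density we may take Schwartz functions. The derivatives $\partial_l$ obey the Leibniz rule on $N_t$. Since $U(t)x_lU(-t)=x_l+2it\partial_l$, we also have
\[
x_lN_t(f_1,f_2,f_3)=N_t(x_lf_1,f_2,f_3)-N_t(f_1,x_lf_2,f_3)+N_t(f_1,f_2,x_lf_3).
\]
Thus, for $|\alpha|+|\beta|\le m$, the function $x^\alpha\partial^\beta N_t$ is a sum of terms in which two of the three arguments carry at most $\lfloor m/2\rfloor$ operators. We estimate these two by \eqref{eq:dec} and the third in $L^2$. It remains to note that $\lfloor m/2\rfloor+\kappa\le m$ for $m\ge k$, with strict inequality for $m>k$.
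\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
By \eqref{eq:nu} and \eqref{eq:alg}, equation \eqref{eq:int} is an ordinary differential equation in each $\Sigma^m$, $m\ge k$, whose Lipschitz constant on bounded sets is integrable in $t$. The contraction principle gives a solution near $t=-\infty$ for any $\phi\in\Sc$. This solution continues as long as it stays bounded.

If $\|V\|_\V|\phi|_k^2$ is small, the contraction works on all of $\R$ and gives $\sup_t|f_\phi-\phi|_k\le C\|V\|_\V|\phi|_k^3$. This proves (1). Gronwall's inequality gives uniqueness and the Lipschitz bound in (2). Applied on the maximal interval where $|f_\chi-f_\phi|_k\le1$, it also gives the openness and the continuity. The limit at $+\infty$ exists because $\nu\in L^1$.

For (3) we use induction on $m>k$. The local solution in $\Sigma^m$ coincides with $f_\phi$. By \eqref{eq:tame} and Gronwall's inequality,
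\[
|f_\phi(t)|_m\le|\phi|_m\exp\bigl(C_m\|V\|_\V\sup_s|f_\phi(s)|_{m-1}^2\bigr)
\]
on its interval of existence. That interval is therefore $\R$.
\end{proof}

We now study the probes. Write $\psi=\psi_{\lambda,z}$, $v(t)=U(t)\psi$ and
\[
\rho(\lambda)=\int_\R\nu(t)^{1/2}\nu(\lambda(t-t_0))^{1/2}dt .
\]

\begin{prop}\label{prop:probe}
The following properties hold.
\begin{enumerate}[(1)]
\item $|\psi|_m\le C_{m,z}\lambda^m$ and $|\bra{h,\psi}|\le C_m\lambda^{-m}|h|_m$.
\item $[v(t)]^2\le C\nu(\lambda(t-t_0))$ if $\lambda|t-t_0|\ge1$.
\item $D(U(t)f,v(t))^2\le C|f|_\kappa^2\,\nu(\lambda(t-t_0))$ for all $t$.
\item $\lambda^{1/2}\rho(\lambda)\le C\|V\|_\V$, and $\lambda^{1/2}\rho(\lambda)\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from scaling and from the fact that $\widehat\psi$ vanishes for $|\xi|<\lambda$. Put $s=\lambda(t-t_0)$. Then
\begin{equation}\label{eq:v}
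v(t,x)=\lambda^{n/2}(U(\lambda s)g)(\lambda(x-x_0)).
\end{equation}
For $|s|\ge1$, Proposition \ref{prop:disp} shows that a fixed multiple of $v(t)$ satisfies the hypothesis of \eqref{eq:bump} with $R=\bra{\lambda s}/\lambda\in[|s|,2|s|]$. This proves (2), and also (3) for $|s|\ge1$. For $|s|\le1$ we use
\[
D(U(t)f,v)^2\le[U(t)f]^2\le C\mu_V(1)|f|_\kappa^2\le C\nu(s)|f|_\kappa^2 .
\]
Finally, the functions $\lambda^{1/2}\nu(\lambda(\cdot-t_0))^{1/2}$ have constant $L^2$ norm and tend weakly to zero. This proves (4).
\end{proof}

For a function $a$ we denote the linearization of the nonlinearity at $a$ by
\[
L_ah=N(a,a,h)+N(h,a,a)+N(a,h,a).
\]
It is real-linear in $h$. By \eqref{eq:quad} and \eqref{eq:tri},
\begin{equation}\label{eq:L}
\|L_ah\|_2\le3[a]D(a,h),\qquad|\bra{L_ah,h'}|\le3D(a,h)D(a,h').
\end{equation}
The next lemma is the key step. The essential point is that the constant $B_0$ does not depend on $V$.

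\begin{lem}\label{lem:key}
For each integer $j\ge3k+2$, each $z\in\R^{1+n}$ and each $\chi\in\Sc$ there is a number $B_0=B_0(j,z,\chi)$ with the following property. Let $\lambda\ge(4j+1)^2$ and $\vep=\lambda^{-j}$, and let $\phi\in\Sc$ satisfy
\begin{equation}\label{eq:carry}
|\phi-\chi-\vep\psi_{\lambda,z}|_k<\vep^3 .
\end{equation}
Let $V\in\V$ be such that $\phi,\chi\in\D_V$ and
\begin{equation}\label{eq:K}
\|V\|_\V+\sup_t|f_\phi|_k+\sup_t|f_\chi|_k\le K\le j .
\end{equation}
Put $u=u_\phi$ and $a=u_\chi$.
\begin{enumerate}[(1)]
\item With a constant $C$ depending only on $K$ and $z$,
\[
\Bigl|i\lambda^{j+1}\bra{S_V(\phi)-\phi,\psi}-\lambda\int_\R\bra{L_av,v}\,dt\Bigr|\le B_0\lambda^{-1}+C\lambda\rho(\lambda)^2 .
\]
\item Suppose that $z=0$, and that $\omega\in C^\infty(\R^n)$ satisfies
\begin{equation}\label{eq:omega}
\|\partial^\alpha\omega\|_\infty\le j^{1+|\alpha|}\ \text{ for all }\alpha,\qquad\int|\omega||v(t)|^2dx\le j\lambda^{-1/2}\ \text{ for }t\ge\lambda^{-1/2}.
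\end{equation}
Then
\[
\Bigl|\vep^{-2}\sum_{l=0}^{4j+1}(-1)^l\binom{4j+1}l\int\omega|u(l\lambda^{-1/2})|^2dx-\omega(0)\Bigr|\le B_0\lambda^{-1/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, constants $C$ depend only on $K$ and $z$, and are non-decreasing in $K$. Constants $B$ depend only on $j$, $z$ and $\chi$. Since $K\le j$, every $C$ is bounded by some $B$. By Theorem \ref{thm:direct}(3), $\sup_t|f_\chi|_m\le B$ for any $m$ depending only on $j$. We divide the argument into four steps.

\smallskip\noindent(Step I) We estimate the perturbation in $L^2$. Put $w=u-a$ and $r=w-\vep v$. Then
\[
i\partial_tw+\Delta w=L_aw+Q,
\]
where
\[
Q=N(w,w,a)+N(w,a,w)+N(a,w,w)+N(w,w,w).
\]
By \eqref{eq:carry} and Theorem \ref{thm:direct}(2), $\sup_t|U(-t)w|_k\le C\vep\lambda^k$. As $j\ge3k+2$, it follows from \eqref{eq:alg} that
\begin{equation}\label{eq:Q}
\|Q\|_2\le C\nu(t)\vep\lambda^{-2},\qquad\|N(w,w,w)\|_2\le C\nu(t)\vep^2\lambda^{-2}.
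\end{equation}
The function $r$ solves $i\partial_tr+\Delta r=L_ar+\vep L_av+Q$, and its incoming state has $L^2$ norm at most $\vep^3$. By \eqref{eq:L}, \eqref{eq:dec} and Proposition \ref{prop:probe}(3),
\[
\|L_ar\|_2\le C\nu(t)\|r\|_2,\qquad\int_\R\|L_av\|_2dt\le C\rho(\lambda).
\]
Gronwall's inequality and Proposition \ref{prop:probe}(4) now give
\begin{equation}\label{eq:r}
\sup_t\|r(t)\|_2\le C\vep(\rho(\lambda)+\lambda^{-2})\le C\vep\lambda^{-1/2}.
\end{equation}

\smallskip\noindent(Step II) We prove (1). From \eqref{eq:int},
\[
i\bra{S_V(\phi)-\phi,\psi}=i\bra{S_V(\chi)-\chi,\psi}+\int_\R\bra{\vep L_av+L_ar+Q,v}\,dt .
\]
By Proposition \ref{prop:probe}(1) with $m=j+2$, the first term on the right is at most $B\vep\lambda^{-2}$ in modulus. By \eqref{eq:Q}, so is the contribution of $Q$. By \eqref{eq:L} and \eqref{eq:r},
\[
\int_\R|\bra{L_ar,v}|\,dt\le3\sup_t\|r\|_2\int_\R[a]D(a,v)\,dt\le C\vep(\rho(\lambda)+\lambda^{-2})\rho(\lambda).
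\]
Multiplying by $\lambda/\vep$, we obtain (1).

\smallskip\noindent(Step III) Let $m=j+1$ and $|h|_{-m}=\sup\{|\bra{h,\eta}|;\ |\eta|_m\le1\}$. We claim that
\begin{equation}\label{eq:neg}
\sup_t|U(-t)w(t)|_{-m}\le B\vep^2\lambda^{-1}.
\end{equation}
By \eqref{eq:carry} and Proposition \ref{prop:probe}(1), $|\phi-\chi|_{-m}\le B\vep^2\lambda^{-1}$.

Let $|\eta|_m\le1$ and $d=U(t)\eta$. By Fubini's theorem, the three terms of $\bra{L_aw,d}$ have the forms
\[
\bra{w,N'(a,a,d)},\qquad\bra{w,N'(d,a,a)},\qquad\bra{N'(a,d,a),w}.
\]
Here each $N'$ is defined like $N$, with $V$ conjugated or reflected or both. These operations preserve $\mu_V$. Therefore \eqref{eq:alg} implies
\[
|U(-t)L_aw|_{-m}\le B\nu(t)|U(-t)w|_{-m}.
\]
By \eqref{eq:quad}, each of the three quadratic terms of $\bra{Q,d}$ is bounded by $D(a,w)D(d,w)$. By Proposition \ref{prop:probe}(3) and \eqref{eq:r},
\[
D(d,w)\le\vep D(d,v)+[d]\|r\|_2\le C\vep\bigl(\nu(\lambda(t-t_0))^{1/2}+\lambda^{-1/2}\nu(t)^{1/2}\bigr),
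\]
and $D(a,w)$ obeys the same bound. The right side is independent of $\eta$, and its $L^2_t$ norm is at most $C\vep\lambda^{-1/2}$. Together with \eqref{eq:Q}, this gives
\[
\int_\R|U(-t)Q|_{-m}dt\le C\vep^2\lambda^{-1}.
\]
Gronwall's inequality in the norm $|\cdot|_{-m}$ proves \eqref{eq:neg}.

\smallskip\noindent(Step IV) We prove (2). Put $\tau=\lambda^{-1/2}$. All the times $l\tau$, $0\le l\le4j+1$, lie in $[0,1]$. On this interval $|U(-t)(\omega a)|_m$ and $|U(-t)(\bar\omega a)|_m$ are at most $B$. Hence \eqref{eq:neg} bounds the cross terms in $\int\omega|a+w|^2dx$ by $B\vep^2\lambda^{-1}$. Using also \eqref{eq:r}, we get
\[
\Bigl|\int\omega|u|^2dx-\int\omega|a|^2dx-\vep^2\int\omega|v|^2dx\Bigr|\le B\vep^2\lambda^{-1/2},\qquad0\le t\le1 .
\]
Next we differentiate $\partial_ta=i\Delta a-iN(a,a,a)$ repeatedly and use \eqref{eq:alg} at $t=0$, where $N_0=N$. This shows that $\partial_t^la$ is bounded by $B$ in $\Sigma^{k+2(4j+1-l)}$ for $0\le t\le1$ and $l\le4j+1$. Consequently
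\[
\Bigl|\sum_{l=0}^{4j+1}(-1)^l\binom{4j+1}l\int\omega|a(l\tau)|^2dx\Bigr|\le B\tau^{4j+1}=B\vep^2\lambda^{-1/2}.
\]
Finally,
\[
\int\omega|v(0)|^2dx=\int\omega(x/\lambda)|g(x)|^2dx
\]
differs from $\omega(0)$ by at most $B\lambda^{-1}$. For $l\ge1$, the terms $\int\omega|v(l\tau)|^2dx$ are at most $j\lambda^{-1/2}$ in modulus by \eqref{eq:omega}. Adding these estimates, we obtain (2).
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:one}}
We fix the numbers $B_0$ of Lemma \ref{lem:key} once and for all, and put
\[
\Lambda(j,z,\chi)=\max\{(4j+1)^2,\ j^2B_0(j,z,\chi)^2\}.
\]
For $j\ge3k+2$, let $O_{j,z}$ be the set of $\phi\in\Sc$ which satisfy \eqref{eq:carry}, with $\vep=\lambda^{-j}$, for some $\chi\in\Sc$ and some $\lambda\ge\Lambda(j,z,\chi)$. It is a union of $|\cdot|_k$-balls, so it is open. Define
\[
\G=\bigcap_{z\in\Q^{1+n}}\ \bigcap_{J\ge3k+2}\ \bigcup_{j\ge J}O_{j,z}.
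\]
Given $\chi\in\Sc$ and $m$, take $j\geq J$ with $j>m$. For large $\lambda$ the function $\chi+\lambda^{-j}\psi_{\lambda,z}$ belongs to $O_{j,z}$, and it tends to $\chi$ in $\Sigma^m$ as $\lambda\to\infty$. Thus each union above is dense in the Fr\'echet space $\Sc$. By Baire's theorem, $\G$ is a dense $G_\delta$ set.

Let $\phi\in\G$ and $z\in\Q^{1+n}$. Put $J(z)=\{j;\ \phi\in O_{j,z}\}$, and for $j\in J(z)$ choose corresponding $\chi_j$ and $\lambda_j$. None of these choices involves $V$.

Now let $V\in\V$ with $\phi\in\D_V$, and write $u=u_\phi$ and $\lambda=\lambda_j$. We have $|\chi_j-\phi|_k\le C_z\lambda^{k-j}\to0$. By Theorem \ref{thm:direct}(2), $\chi_j\in\D_V$ for large $j$, and
\begin{equation}\label{eq:conv}
\sup_t|f_{\chi_j}-f_\phi|_k\to0 .
\end{equation}
Thus \eqref{eq:K} holds for all large $j\in J(z)$, with $K$ independent of $j$. Moreover $B_0\lambda^{-1/2}\le1/j$.

\smallskip\noindent(Step I) We prove \eqref{eq:rec1}. By Lemma \ref{lem:key}(1) and Proposition \ref{prop:probe}(4), it suffices to show that
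\begin{equation}\label{eq:main}
\int_\R\bra{L_av,v}\big|_{t=t_0+s/\lambda}\,ds\to c_g(\I\Psi(t_0))(x_0),\qquad a=u_{\chi_j}.
\end{equation}
By \eqref{eq:L} and Proposition \ref{prop:probe}(3), the integrand is dominated by $C\nu(s)$. We therefore fix $s\ne0$ and find its limit.

By \eqref{eq:conv}, $a(t_0+s/\lambda)\to u_*:=u(t_0)$ in $\Sigma^k$. Hence $L_a\to L_{u_*}$ in operator norm on $L^2$, by \eqref{eq:tri} and \eqref{eq:dec}. By \eqref{eq:v} and \eqref{eq:MDFM}, $v(t_0+s/\lambda)$ differs by $o(1)$ in $L^2$ from
\[
e_\lambda(x)=e^{i\lambda|x-x_0|^2/(4s)}h_s(x),\qquad h_s(x)=(2is)^{-n/2}\,\widehat g\Bigl(\frac{x-x_0}{2s}\Bigr).
\]
Now
\begin{align*}
\bra{L_{u_*}e_\lambda,e_\lambda}=\int(V*|u_*|^2)|h_s|^2dx
&+\iint(e_\lambda\overline{u_*})(x-y)\,(u_*\overline{e_\lambda})(x)\,dx\,dV(y)\\
&+\iint(u_*\overline{e_\lambda})(x-y)\,(u_*\overline{e_\lambda})(x)\,dx\,dV(y).
\end{align*}
Since $h_s\in C_c^\infty$, in both double integrals the $x$-integral is bounded uniformly in $\lambda$ and $y$, and it vanishes for $y$ outside a fixed compact set.

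In the first double integral the phase is linear in $x$, with gradient $-\lambda y/(2s)$. So the $x$-integral tends to zero if $y\ne0$, and it equals $\int|u_*|^2|h_s|^2dx$ if $y=0$. In the second the phase is $\lambda$ times a non-degenerate quadratic function of $x$. So the $x$-integral tends to zero for every $y$. By dominated convergence with respect to $|V|$,
\[
\bra{L_{u_*}e_\lambda,e_\lambda}\to\int\Psi(t_0,x)|h_s(x)|^2dx .
\]
The substitution $r=|x-x_0|/(2|s|)$ gives
\[
\int_\R|h_s(x)|^2ds=c_g|x-x_0|^{1-n}.
\]
Fubini's theorem applies by Proposition \ref{prop:Riesz}, and \eqref{eq:main} follows.

\smallskip\noindent(Step II) We prove \eqref{eq:rec2}. Let $z=0$ and $\widehat\theta\in C_c^\infty$, and put
\[
\omega(y)=\int\theta(y+y')\,dV^\sharp(y').
\]
Then
\[
\int\Psi(t)\theta\,dx=\int\omega|u(t)|^2dx,\qquad\omega(0)=\int\theta\,dV^\sharp .
\]
The function $\omega$ is bounded, and its Fourier transform has compact support. By Bernstein's inequality, $\|\partial^\alpha\omega\|_\infty\le R^{1+|\alpha|}$ for some $R$ and all $\alpha$. For $t\ge\lambda^{-1/2}$, Proposition \ref{prop:probe}(2) and \eqref{eq:nu} give
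\[
\int|\omega||v(t)|^2dx\le2\|\theta\|_1[v(t)]^2\le C\|\theta\|_1\|V\|_\V\lambda^{-1/2}.
\]
Hence \eqref{eq:omega} holds for large $j$, and Lemma \ref{lem:key}(2) yields \eqref{eq:rec2}.

\smallskip\noindent(Step III) Suppose that $S_{V_1}(\phi)=S_{V_2}(\phi)$. By \eqref{eq:rec1} and Proposition \ref{prop:Riesz}, the two functions $\Psi$ coincide. By \eqref{eq:rec2}, the tempered distributions $V_1^\sharp$ and $V_2^\sharp$ agree on a dense subset of $\Sc$. Hence $V_1^\sharp=V_2^\sharp$, and so $V_1=V_2$. \qed

\subsection{Proof of Theorem \ref{thm:Lip}}
We may assume $d_\sigma(V_1,V_2)<\infty$. Put
\[
W=\lambda^{-2}(V_1-V_2)(\cdot/\lambda),\qquad E=\bra\lambda^{2\sigma}d_\sigma(V_1,V_2),
\]
where the dilation is that of distributions. We must prove $\|P_1W\|_\infty\le CE$.

Let $\widehat\phi$ and $\widehat\psi$ be smooth and supported in $\{1\le|\xi|\le30\}$. Testing $T_{V_1}-T_{V_2}$ on $\lambda^{n/2}\phi(\lambda\cdot)$ and $\lambda^{n/2}\psi(\lambda\cdot)$, we obtain
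\begin{equation}\label{eq:TW}
|\bra{T_W(\phi),\psi}|\le CE\|\phi\|_2^3\|\psi\|_2 .
\end{equation}
From now on $N_t$ is formed with the potential $W$. Insert $\phi=\sum_{l=1}^3e^{i\theta_l}f_l$ with $\|f_l\|_2=1$ in \eqref{eq:TW}, and take the Fourier coefficient of $e^{i(\theta_1-\theta_2+\theta_3)}$. By homogeneity we get
\begin{equation}\label{eq:pol}
\Bigl|\int_\R\bra{N_t(f_1,f_2,f_3)+N_t(f_3,f_2,f_1),f_4}\,dt\Bigr|\le CE\prod_{l=1}^4\|f_l\|_2
\end{equation}
for all $f_l$ with the same frequency support as above.

Let $\Omega=\{p\in\R^n;\ 1/4<|p|<4\}$. For a function $\Theta(p,q)$ we define
\[
\A\Theta(p)=\frac1{|p|}\int_{q\perp p}\Theta(p,q)\,dq,\qquad\A'\Theta(q)=\frac1{|q|}\int_{p\perp q}\Theta(p,q)\,dp .
\]
We write $\widehat W(\theta)$ for the action of the distribution $\widehat W$ on a test function $\theta$.

\smallskip\noindent(Step I) We show that for $\Theta\in C_c^\infty(\Omega\times\Omega)$ and $x\in\R^n$,
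\begin{equation}\label{eq:Theta}
\bigl|\widehat W\bigl((\A+\A')(e^{ix\cdot p}\Theta)\bigr)\bigr|\le CE\|\Theta\|_{C^{2n+1}} .
\end{equation}
Suppose first that $\widehat f_l\in C_c^\infty$ and that the function
\[
F(p,q)=\int\widehat f_1(\xi+p)\overline{\widehat f_2(\xi)}\,\widehat f_3(\xi+q)\overline{\widehat f_4(\xi+p+q)}\,d\xi
\]
is supported in $\{p\ne0,\ q\ne0\}$. Up to a non-zero dimensional constant, $\bra{N_t(f_1,f_2,f_3),f_4}$ is $\widehat W$ applied to the function
\[
p\mapsto\int e^{2itp\cdot q}F(p,q)\,dq .
\]
This function and its derivatives decay rapidly in $t$, and its integral in $t$ is $\pi\A F$. Exchanging $f_1$ and $f_3$ exchanges $p$ and $q$. Hence \eqref{eq:pol} reads
\begin{equation}\label{eq:F}
|\widehat W((\A+\A')F)|\le CE\prod_{l=1}^4\|f_l\|_2 .
\end{equation}

By a fixed partition of unity, we may assume that $\Theta$ is supported where $|p-p_0|\le10^{-2}$ and $|q-q_0|\le10^{-2}$, with $p_0,q_0\in\overline\Omega$. Fix $\xi_0$ with $|\xi_0|=20$. Take a real $\beta\in C_c^\infty$ with integral $1$, supported within distance $10^{-2}$ of $\xi_0$. Take a real $\zeta\in C_c^\infty(\{|\xi|<0.05\})$ equal to $1$ for $|\xi|\le0.03$. For $y,y'\in\R^n$ we choose
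\begin{align*}
\widehat f_1(\xi)&=e^{i(x+y)\cdot\xi}\zeta(\xi-\xi_0-p_0),&\widehat f_2(\xi)&=e^{i(x+y+y')\cdot\xi}\beta(\xi),\\
\widehat f_3(\xi)&=e^{iy'\cdot\xi}\zeta(\xi-\xi_0-q_0),&\widehat f_4(\xi)&=\zeta(\xi-\xi_0-p_0-q_0).
\end{align*}
These functions satisfy all the support conditions above. They give
\[
F=e^{i(x+y)\cdot p+iy'\cdot q}F_0(p,q),
\]
where $F_0$ is independent of $x,y,y'$ and equals $1$ on the support of $\Theta$. We integrate \eqref{eq:F} against the Fourier transform $\widehat\Theta(y,y')$ on $\R^{2n}$. Since $\|\widehat\Theta\|_1\le C\|\Theta\|_{C^{2n+1}}$, we obtain \eqref{eq:Theta}.

\smallskip\noindent(Step II) Combining \eqref{eq:Theta} for $x=0$ with Proposition \ref{prop:Funk}, we find
\begin{equation}\label{eq:theta}
|\widehat W(\theta)|\le CE\|\theta\|_{C^{3n+1}},\qquad\theta\in C_c^\infty(\Omega).
\end{equation}

\smallskip\noindent(Step III) It remains to bound $P_1W(x)=(2\pi)^{-n/2}\widehat W(e^{ix\cdot p}\vartheta)$ uniformly in $x$. Write $x=|x|e$ with $|e|=1$. Take a non-zero radial $\gamma\in C_c^\infty(\Omega)$ with $\gamma\ge0$. Take $\varrho\in C_c^\infty((-3/4,3/4))$ with $\varrho\ge0$ and $\varrho=1$ on $[-1/2,1/2]$. Put
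\[
\gamma_e(q)=\gamma(q)\varrho(e\cdot q/|q|),\qquad m_e(p)=\int_{q\perp p}\gamma_e(q)\,dq .
\]
Since $n\ge3$, a fixed positive proportion of the unit sphere of any hyperplane through the origin satisfies $|e\cdot q|\le1/2$. Thus $m_e$ is bounded from below on $\Omega$, uniformly in $e$. Consequently
\[
\Theta(p,q)=|p|\,\vartheta(p)\,m_e(p)^{-1}\gamma_e(q)
\]
is bounded in every $C^l$, uniformly in $e$, and $\A(e^{ix\cdot p}\Theta)=e^{ix\cdot p}\vartheta$.

For $q$ in the support of $\gamma_e$, the projection of $x$ on the hyperplane $q^\perp$ has length at least $|x|/2$. We may therefore integrate by parts in $p\in q^\perp$, and each integration gains a factor $|x|^{-1}$. Each derivative in $q$ costs at most a factor $\bra x$. Hence $\A'(e^{ix\cdot p}\Theta)$ is bounded in $C^{3n+1}$, uniformly in $x$. By \eqref{eq:Theta} and \eqref{eq:theta},
\[
|\widehat W(e^{ix\cdot p}\vartheta)|\le\bigl|\widehat W\bigl((\A+\A')(e^{ix\cdot p}\Theta)\bigr)\bigr|+\bigl|\widehat W\bigl(\A'(e^{ix\cdot p}\Theta)\bigr)\bigr|\le CE .\qed
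\]

\subsection{Proof of Corollary \ref{cor:Taylor}}
Put $W=V_1-V_2$. If $d=0$, then $W=0$ by Theorem \ref{thm:Lip}, so we assume $d>0$. Let $\zeta\in C_c^\infty(\R^3)$ satisfy $0\le\zeta\le1$ and equal $1$ on the unit ball. For $R\ge1$ put $\theta_R=x^\alpha\zeta(x/R)$. The exponential bound gives
\[
|\partial_\xi^\alpha\widehat W(0)|\le\Bigl|\int W\theta_R\,dx\Bigr|+Ce^{-AR/2}.
\]
Let $\widetilde P_\lambda$ be a wider Littlewood--Paley projection with $\widetilde P_\lambda P_\lambda=P_\lambda$. By scaling, $\|\widetilde P_\lambda\theta_R\|_1\le CR^{3+|\alpha|}\bra{\lambda R}^{-5}$. Since $W\in L^1$, we have $W=\sum_{\lambda\in2^{\mathbb Z}}P_\lambda W$ as tempered distributions. Theorem \ref{thm:Lip} with $\sigma=1$ therefore gives
\[
\Bigl|\int W\theta_R\,dx\Bigr|\le Cd\sum_{\lambda\in2^{\mathbb Z}}\lambda^2\bra\lambda^2R^{3+|\alpha|}\bra{\lambda R}^{-5}\le CdR^{|\alpha|+1}.
\]
The choice $R=1+2A^{-1}\log(2+1/d)$ proves (1).

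For (2), fix a real $\theta\in C_c^\infty(\{|x|<1\})$ with $\int x^\alpha\theta\,dx\ne0$, and put
\[
V_2=0,\qquad V_1(x)=\tau R^{-2}\theta(x/R),\qquad R=\frac{|\log\tau|}{2A}.
\]
For small $\tau$ we have $\|e^{A|x|}V_1\|_1\le\tau^{1/2}R\|\theta\|_1\le M$. Moreover
\[
|\partial_\xi^\alpha\widehat V_1(0)|=c\,\tau R^{|\alpha|+1},\qquad\|V_1\|_{3/2}=\tau\|\theta\|_{3/2}.
\]
By Strauss's theorem, as stated in \cite[Theorem 1.1]{Sasaki}, and by Strichartz's inequality, the solution whose incoming state $\phi$ lies in the small ball of $H^1$ satisfies
\[
\|u\|_{L^3(\R;W^{1,18/5})}\le C(M)\|\phi\|_{H^1}.
\]
H\"older's and Young's inequalities then give
\[
\|S_1(\phi)-\phi\|_{H^1}\le\int_\R\|(V_1*|u|^2)u\|_{H^1}dt\le C\|V_1\|_{3/2}\int_\R\|u\|_{W^{1,18/5}}^3dt\le C\tau\|\phi\|_{H^1}^3 .
\]
Since $S_2$ is the identity, $d\le C\tau$. \qed

\appendix
\section{Supplementary Propositions}\label{sec:app}
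The first proposition is a weighted form of the dispersive estimate.

\begin{prop}\label{prop:disp}
For $f\in\Sigma^\kappa$ and $(t,x)\in\R^{1+n}$,
\[
|U(t)f(x)|\le C\bra t^{-n/2}\bra{x/\bra t}^{-(n+1)/2}|f|_\kappa .
\]
\end{prop}

\begin{proof}
Since $\kappa\ge2(\lfloor n/2\rfloor+1)$, Sobolev's inequality gives $|h(x)|\le C\bra x^{-(n+1)/2}|h|_\kappa$. The operators $\F$, $U(s)$ and multiplication by $e^{is|x|^2}$ are bounded on $\Sigma^\kappa$, uniformly for $|s|\le1$. This settles the case $|t|\le1$. For $|t|\ge1$ we use the identity
\begin{equation}\label{eq:MDFM}
U(t)f(x)=(2it)^{-n/2}e^{i|x|^2/(4t)}\,\F\bigl(e^{i|\cdot|^2/(4t)}f\bigr)\Bigl(\frac x{2t}\Bigr).\qedhere
\end{equation}
\end{proof}

The second one shows that \eqref{eq:rec1} determines $\Psi$.

\begin{prop}\label{prop:Riesz}
Let $V\in\V$, $\phi\in\D_V$ and $\Psi=V^\sharp*|u_\phi|^2$. Then $\I|\Psi(t)|$ is bounded for each $t$, and $(t,x)\mapsto(\I\Psi(t))(x)$ is continuous. There is a constant $c_n\neq0$ such that
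\[
\int\Psi(t)\theta\,dx=c_n\int(\I\Psi(t))\,|\nabla|\theta\,dx,\qquad\theta\in\Sc .
\]
\end{prop}

\begin{proof}
Writing $|y|^{1-n}=(n-1)\int_{|y|}^\infty R^{-n}dR$, we find
\[
\|\I|h|\|_\infty\le C(\|h\|_\infty+\|h\|_\V).
\]
For $h=V^\sharp*(a\bar b)$ we have $\|h\|_\infty\le2[a][b]$ and $\|h\|_\V\le2\|V\|_\V\|a\|_2\|b\|_2$. Thus $(a,b)\mapsto\I(V^\sharp*(a\bar b))$ is bounded from $\Sigma^\kappa\times\Sigma^\kappa$ to $L^\infty$, and it commutes with translations. Translations act continuously on $\Sigma^\kappa$, and $u_\phi\in C(\R;\Sigma^\kappa)$. This proves the first two assertions.

For $\theta\in\Sc$ we have $|\nabla|\theta\in L^1\cap L^\infty$ and $\theta=c_n\I(|\nabla|\theta)$. The last assertion follows from Fubini's theorem.
\end{proof}

The last proposition was used in the proof of Theorem \ref{thm:Lip}, and we keep the notation of that proof.

\begin{prop}\label{prop:Funk}
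Let $n\ge3$. For every $\theta\in C_c^\infty(\Omega)$ there is $\Theta\in C_c^\infty(\Omega\times\Omega)$ such that
\[
(\A+\A')\Theta=\theta,\qquad\|\Theta\|_{C^{2n+1}}\le C\|\theta\|_{C^{3n+1}}.
\]
\end{prop}

\begin{proof}
For a function $G$ on $\mathbb S^{n-1}$, let $\mathcal RG(e)$ be the mean of $G$ over $\mathbb S^{n-1}\cap e^\perp$. By the Funk--Hecke formula (see \cite{Groemer}), $\mathcal R$ annihilates spherical harmonics of odd degree. It multiplies those of degree $2l$ by
\[
(-1)^l\prod_{i=1}^l\frac{2i-1}{n+2i-3}.
\]
For $n\ge3$ these numbers are at least $-1/2$. Hence $1+\mathcal R$ is invertible on every Sobolev space $H^s(\mathbb S^{n-1})$.

Take a radial $\gamma\in C_c^\infty(\Omega)$ whose integral over every hyperplane through the origin is $1$. Put
\[
H(e)=\int_{p\perp e}|p|\theta(p)\,dp,\qquad G=(1+\mathcal R)^{-1}H,
\]
and
\[
\Theta(p,q)=\bigl\{|p|\theta(p)-\gamma(p)G(p/|p|)\bigr\}\gamma(q).
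\]
Then
\[
\A\Theta(p)=\theta(p)-\frac{\gamma(p)}{|p|}G\Bigl(\frac p{|p|}\Bigr),\qquad
\A'\Theta(q)=\frac{\gamma(q)}{|q|}(H-\mathcal RG)\Bigl(\frac q{|q|}\Bigr).
\]
Since $H-\mathcal RG=G$, the sum of these two functions is $\theta$. By Sobolev's inequality on the sphere,
\[
\|G\|_{C^{2n+1}}\le C\|H\|_{H^{3n+1}}\le C\|\theta\|_{C^{3n+1}},
\]
which gives the required bound.
\end{proof}

\end{document}
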